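# On the failure of homotopy $n$-categories to determine $K_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homotopy $n$-category of a stable $\infty$-category determines its algebraic $K$-groups in degrees $0,\dots,n-1$, as conjectured by Antieau and proved by Raptis. We show that this range is optimal for every $n\geq 2$. We construct two stable $\infty$-categories whose homotopy $n$-categories are equivalent, compatibly with suspension, and whose groups $K_n$ are not isomorphic. As applications, we prove that Raptis's connectivity estimate for the $K$-theory of homotopy $n$-categories is sharp, and we determine how many operations of a pretriangulated $A_\infty$-category are needed to recover $K_n$.

## Introduction

The Grothendieck group of a stable $\infty$-category $\mathscr C$ can be read off from its triangulated homotopy category. The higher $K$-groups cannot. Schlichting [Sch] showed that, for an odd prime $p$, the stable module categories of $\mathbb Z/p^2$ and $\mathbb F_p[x]/(x^2)$ are equivalent as triangulated categories and have different $K_4$; see also [DS].

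Between $\mathscr C$ and its homotopy category lie the homotopy $n$-categories $h_n\mathscr C$, which retain the homotopy groups of mapping spaces in degrees less than $n$. Antieau [Ant, §8] conjectured that $h_n\mathscr C$ determines $K$-theory in degrees less than $n$. Raptis [Rap] proved this for connective $K$-theory. He attached a $K$-theory space to $h_n\mathscr C$ and showed that the comparison map from $K(\mathscr C)$ is $n$-connected. His theorem leaves the borderline degree undecided: it presents an invariant of $h_n\mathscr C$ as a quotient of $K_n(\mathscr C)$, and does not say whether $K_n(\mathscr C)$ itself is one.

One might hope to gain this degree, since the group $K_n$ of a connective ring spectrum only depends on its $(n-1)$-truncation [Wal]. Inequivalent stable $\infty$-categories with equivalent homotopy categories, or homotopy $n$-categories, are known [RV, PP, RSV]. To our knowledge, none of these constructions has been shown to change $K_n$ while preserving $h_n$ for some $n\geq2$.

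We prove that the degree cannot be gained. For each $n\geq2$ we construct two $\mathbb F_3$-linear stable $\infty$-categories with the same homotopy $n$-category, the same suspension functor on it, and non-isomorphic $K_n$ (Theorems 1.3.1 and 1.3.2). Hence, for $n\ge 2$ and $i\geq0$, the group $K_i$ is an invariant of $h_n$ exactly when $i<n$. Our examples are distinguished at the prime $3$. We make no claim about $K_n\otimes\mathbb Q$.

The construction combines two earlier ideas. As in [Sch], the categories are singularity categories, so that their $K$-theory is accessible by localization. As in the work of Rizzardo and Van den Bergh [RV], we twist by a Hochschild cocycle of a large function field, and we use categories in which every object is a sum of shifts of the generators.

The new point is the choice of the twist. It is the product of a cocycle with $n$ arguments and a socle element $z$ of a zigzag algebra. In the singularity category, $z$ is cohomologous to a Hochschild cocycle with two arguments. The twist can therefore be moved to the operations with at least $n+2$ arguments, which $h_n$ does not see. The Dennis trace shows that it still changes $K_n$.

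## 1. Homotopy $n$-categories with different $K$-theory

This section contains the construction and the two main theorems. They are proved in Section 4, using the computations of Section 3.

We fix $n\geq2$ and put $F=\mathbb F_3$. Unadorned tensor products and Hochschild complexes are taken over $F$. Gradings are homological, modules are right modules, $A_\infty$-categories are strictly unital, and Hochschild complexes are normalized. We refer to [Lef] for $A_\infty$-categories and their rectification. The letter $K$ denotes connective $K$-theory.

### 1.1. Homotopy $n$-categories

The *homotopy $n$-category* $h_n\mathscr C$ of an $\infty$-category $\mathscr C$ has the same objects as $\mathscr C$, and its mapping spaces are the $(n-1)$-truncations of those of $\mathscr C$ [Lur, §2.3.4]. If $\mathscr C$ is stable, suspension induces an autoequivalence $\Sigma$ of $h_n\mathscr C$.

**Definition 1.1.1.** Two stable $\infty$-categories $\mathscr C$ and $\mathscr C'$ are *$n$-equivalent* if there is an equivalence $h_n\mathscr C\simeq h_n\mathscr C'$ which commutes with $\Sigma$ up to natural equivalence.

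### 1.2. Twisting by a Hochschild cocycle

Let $k=F(t_2,\dots,t_n,x_1,x_2,\dots)$ be a rational function field in countably many variables, and let $b_1,b_2,\dots$ be an enumeration of its elements. Define derivations of $k$ by
$$\partial_1(x_i)=b_ix_i,\qquad \partial_1(t_j)=0,\qquad \partial_j=t_j\frac{\partial}{\partial t_j}\quad(2\le j\le n).$$
Their cup product is a Hochschild cocycle,
$$\eta(\lambda_1,\dots,\lambda_n)=\partial_1(\lambda_1)\cdots\partial_n(\lambda_n).$$
The Dennis trace [Lod, §8.4], followed by $\lambda_0\otimes\dots\otimes\lambda_n\mapsto\lambda_0\eta(\lambda_1,\dots,\lambda_n)$, gives a homomorphism
$$\langle\eta,-\rangle\colon K_n(k)\longrightarrow HH_n(k)\longrightarrow k.\tag{1.2.1}$$
It sends a symbol $\{f_1,\dots,f_n\}$ to $\pm\det(\partial_if_j/f_j)$, and hence $\{x_i,t_2,\dots,t_n\}$ to $\pm b_i$. Thus (1.2.1) is surjective.

Let $D=F[\varepsilon]/(\varepsilon^2)$ with $|\varepsilon|=n-2$, and let $\mathcal G$ be a $D$-linear dg category. The dg category $\mathcal G^0=\mathcal G\otimes k$ carries the Hochschild cocycle
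$$\tilde\eta(f_1\otimes\lambda_1,\dots,f_n\otimes\lambda_n)=f_1\cdots f_n\otimes\eta(\lambda_1,\dots,\lambda_n).$$

**Definition 1.2.2.** The $A_\infty$-category $\mathcal G^\eta$ is obtained from $\mathcal G^0$ by adding $\varepsilon\tilde\eta$ to the operation $m_n$.

The $A_\infty$-relations hold because $\varepsilon\tilde\eta$ is a cocycle and $\varepsilon^2=0$. From now on $\theta$ stands for either $0$ or $\eta$.

**Remark 1.2.3.** Choose a cofibrant dg $D$-algebra $B^\theta$ with a $D$-linear $A_\infty$-quasi-isomorphism $D^\theta\to B^\theta$. Then $\mathcal G^\theta=\mathcal G\otimes_DD^\theta$ is naturally quasi-isomorphic to the dg category $\mathcal G\otimes_DB^\theta$. We use both models. As a dg $D$-module, $B^\theta$ is homotopy equivalent to $D\otimes k$, and the dg algebra $F\otimes_DB^\theta$ is quasi-isomorphic to $k$.

### 1.3. The examples

Put $r=1$ if $n$ is even and $r=3$ if $n$ is odd. Let $R$ be the graded $F$-algebra whose basis consists of orthogonal idempotents $e_0,\dots,e_r$ with sum $1$ and elements
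$$a_j\in e_0Re_j,\qquad a_j^*\in e_jRe_0\qquad(1\le j\le r),\qquad\qquad z_i\in e_iRe_i\qquad(0\le i\le r).$$
The only non-zero products among the latter elements are
$$a_ja_j^*=z_0,\qquad a_j^*a_j=z_j.$$
The $e_i$ and $a_j$ have degree $0$, and the $a_j^*$ and $z_i$ have degree $n-2$. We call the $a_j$ and $a_j^*$ *arrows*. This is the zigzag algebra [HK] of type $A_2$ or $D_4$. We regard it as a dg algebra with zero differential.

We make $R$ into a $D$-algebra by sending $\varepsilon$ to the central element
$$z=\sum_ic_iz_i=\begin{cases}z_0+z_1,&n\text{ even},\\ z_1-z_2,&n\text{ odd}.\end{cases}$$

Let $S=S_0\oplus\dots\oplus S_r$ be the quotient of $R$ by its radical. Let $\mathscr D^\theta$ be the thick subcategory generated by $S\otimes k$ in the derived $\infty$-category of $R^\theta$. The radical filtration shows that it contains $\operatorname{Perf}(R^\theta)$. We define
$$\mathscr C^\theta=\text{the idempotent completion of }\ \mathscr D^\theta/\operatorname{Perf}(R^\theta).$$
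For $\theta=0$, quotients of this kind are Keller's models for orbit categories [Kel].

**Theorem 1.3.1.** *The stable $\infty$-categories $\mathscr C^0$ and $\mathscr C^\eta$ are $n$-equivalent. Moreover, they are presented by pretriangulated $A_\infty$-categories over $F$ with the same objects, the same graded morphism spaces, and the same operations $m_1,\dots,m_{n+1}$.*

**Theorem 1.3.2.** *The groups $K_n(\mathscr C^0)$ and $K_n(\mathscr C^\eta)$ are not isomorphic. More precisely:*

1. *If $n$ is even, $K_n(\mathscr C^0)$ is annihilated by $3$ and $K_n(\mathscr C^\eta)$ is not.*
2. *If $n$ is odd, $K_n(\mathscr C^0)$ has elements of order $3$ and $K_n(\mathscr C^\eta)$ has none.*

These theorems are proved in Sections 4.2 and 4.3, respectively.

## 2. Applications

### 2.1. The range in Antieau's conjecture

Raptis [Rap] defines a space $K(h_n\mathscr C,\mathrm{can})$ which, for $n\geq2$, only depends on the $n$-category $h_n\mathscr C$. He proves that the comparison map
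$$K(\mathscr C)\longrightarrow K(h_n\mathscr C,\mathrm{can})\tag{2.1.1}$$
is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.

**Corollary 2.1.2.** *Let $n\geq2$ and $i\geq0$. The following are equivalent:*

1. *$i<n$.*
2. *Stable $\infty$-categories with equivalent homotopy $n$-categories have isomorphic $K_i$.*
3. *Idempotent complete $\mathbb F_3$-linear stable $\infty$-categories which are $n$-equivalent have isomorphic $K_i$.*

*Proof.* Raptis's theorem gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. If $i\geq n$, then $i$-equivalent categories are $n$-equivalent, so Theorems 1.3.1 and 1.3.2 with $i$ in place of $n$ contradict (3). $\square$

**Corollary 2.1.3.** *For each $n\geq2$ there is a stable $\infty$-category for which (2.1.1) is not injective on $\pi_n$.*

Indeed, the targets of (2.1.1) for $\mathscr C^0$ and $\mathscr C^\eta$ are equivalent, so the map cannot be bijective on $\pi_n$ for both. The same argument applies to any other definition of $K$-theory in terms of $h_n\mathscr C$ and its suspension functor.

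### 2.2. $K$-theory and $A_\infty$-operations

**Corollary 2.2.1.** *For $n\geq2$, the group $K_n$ of a pretriangulated $A_\infty$-category is determined by the operations $m_1,\dots,m_{n+2}$, and in general not by $m_1,\dots,m_{n+1}$.*

The first assertion follows from Raptis's theorem and Lemma 4.2.1 below, both applied to $h_{n+1}$. The second follows from Theorems 1.3.1 and 1.3.2.

## 3. Zigzag algebras

Here we work over $F$, without any twist. The goal is Proposition 3.3.1, which is where the choices of $R$, of $z$ and of the characteristic are used.

### 3.1. Resolutions of simple modules

Put $\ell=1$ if $n$ is even and $\ell=4$ if $n$ is odd, and write $P_i=e_iR$. The minimal resolution of $S_i$ begins with a complex $L_i$, in *positions* $0,\dots,\ell$, whose differentials are left multiplications by matrices of arrows; compare [BBK]. We list these complexes, omitting internal degree shifts.

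For $n$ even,
$$L_0\colon\ P_0\xleftarrow{a_1}P_1,\qquad\qquad L_1\colon\ P_1\xleftarrow{a_1^*}P_0.$$
For $n$ odd, with $P'=P_1\oplus P_2\oplus P_3$,
$$L_1\colon\ P_1\xleftarrow{a_1^*}P_0\xleftarrow{(a_2\ a_3)}P_2\oplus P_3\xleftarrow{\left(\begin{smallmatrix}a_2^*\\-a_3^*\end{smallmatrix}\right)}P_0\xleftarrow{a_1}P_1,$$
$$L_0\colon\ P_0\xleftarrow{(a_1\ a_2\ a_3)}P'\xleftarrow{\left(\begin{smallmatrix}0&a_1^*\\a_2^*&0\\-a_3^*&-a_3^*\end{smallmatrix}\right)}P_0^2\xleftarrow{\left(\begin{smallmatrix}a_1&0&a_3\\0&a_2&-a_3\end{smallmatrix}\right)}P'\xleftarrow{\left(\begin{smallmatrix}-a_1^*\\a_2^*\\a_3^*\end{smallmatrix}\right)}P_0,$$
and $L_2$, $L_3$ are obtained from $L_1$ by permuting indices. The ranks over $F$ of the differentials are $2$ in the even case, and $2,3,3,2$ and $4,5,5,4$ in the odd case. Hence the homology of $L_i$ consists of $S_i$ in position $0$ and the socle of the last term in position $\ell$. We denote this last term by $P_{\bar\imath}$.

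We totalize $L_i$ to a dg module. Moving up two positions raises the degree of the generators by $n$. The classes in $K_0(R)$ are therefore
$$[L_0]=-[L_1]=[P_0]-[P_1]\quad(n\text{ even}),\qquad\quad[L_0]=0,\ \ [L_j]=3[P_j]-[P']\quad(n\text{ odd},\ j\geq1).$$
If $c\colon K_0(R)\to F$ is the homomorphism $[P_i]\mapsto c_i$, it follows in both cases that
$$c([L_i])=0\qquad\text{for all }i.\tag{3.1.1}$$

We introduce a second grading, called *weight*, which plays no role in signs. Idempotents have weight $0$, arrows have weight $\ell+1$, and the $z_i$ have weight $2\ell+2$. A generator of $L_i$ in position $s$ has weight $-s$. A matrix entry from position $s$ to position $s'$ which is a product of $w$ arrows thus has weight
$$s-s'+w(\ell+1).\tag{3.1.2}$$
In particular, the differential $d$ has weight $\ell+2$.

**Lemma 3.1.3.** *Multiplication by $z$ on $L_i$ equals $[d,\sigma_i]$ for an endomorphism $\sigma_i$ of degree $n-1$ and weight $\ell$ whose matrix entries are linear combinations of arrows.*

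*Proof.* Let $\operatorname{tr}\colon R\to F$ send each $z_i$ to $1$ and the other basis elements to $0$. It is a non-degenerate graded trace. If $V$ is the span of the generators of $L_i$, then $\operatorname{End}_R(L_i)$ is a corner of $\operatorname{End}_F(V)\otimes R$. It inherits the non-degenerate graded trace $\operatorname{Tr}=\operatorname{str}\otimes\operatorname{tr}$. The differential is a commutator, so the boundaries are the annihilator of the cycles under the pairing $\operatorname{Tr}(fg)$.

The endomorphism $z$ pairs to zero with everything of non-zero weight. By (3.1.2), an endomorphism of weight $0$ preserves the span of the generators in each position. The differential is injective on this span in positive positions, and there is one generator in position $0$. Hence every cycle of weight $0$ is a scalar. Since $\operatorname{Tr}(z)=c([L_i])=0$ by (3.1.1), $z$ is the boundary of some $\sigma_i$ of degree $n-1$ and weight $\ell$.

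By (3.1.2), an entry of weight $\ell$ either has $w=1$, or is a scalar from position $\ell$ to position $0$. The latter has negative degree, so it does not occur in $\sigma_i$. $\square$

### 3.2. The stable endomorphism algebra

Splicing the complexes $L_i$ gives minimal semi-free resolutions $Q_i\to S_i$, which fit into short exact sequences
$$0\longrightarrow L_i\longrightarrow Q_i\xrightarrow{\ \beta_i\ }\Sigma^{d_i}Q_{\bar\imath}\longrightarrow0,\qquad d_i>0.$$
As a graded module, $Q_i$ is a direct sum of *blocks*, each a shift of some $L_j$. Its differential is the sum of the differentials of the blocks and of *links*. A link sends the first generator of a block to the last generator of the preceding block, multiplied by some $\pm z_j$. We define positions and weights block by block. Links then have weight $\ell+2$, so the differential remains homogeneous.

The module $Q=\bigoplus_iQ_i$ is finite-dimensional in each degree. The endomorphisms with finitely many non-zero matrix entries form a dg ideal $I$, and we put
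$$I=Q\otimes_R\operatorname{Hom}_R(Q,R),\qquad E=\operatorname{End}_R(Q)/I,\qquad H=H_*(E).$$
We view $E$ as a $D$-linear dg category with objects $Q_0,\dots,Q_r$. Each $\beta_i$ becomes an invertible cycle in $E$, of negative degree and weight $0$.

**Lemma 3.2.1.**

1. *$H$ is finite-dimensional in each degree and concentrated in weights $0,\dots,\ell$.*
2. *The part of weight $0$ is spanned by the composites of the $\beta_i^{\pm1}$, including the identities, and these are non-zero.*
3. *The part of degree $n-1$ has weight $\ell$.*

*Proof.* The homology of $\operatorname{End}_R(Q)$ is $\operatorname{Hom}_R(Q,S)$. A generator $v$ of $Q$ in position $s$ contributes a basis element of degree $-|v|\le0$ and weight $s$. For $s=0$ these basis elements are the composites of the $\beta_i$.

Since $R$ is self-injective, $\operatorname{Hom}_R(Q,R)$ is quasi-isomorphic to the socle of $R$. Hence $H_*(I)=Q\otimes_R\operatorname{soc}R$. Here $v$ contributes a basis element of degree $|v|+n-2\geq0$ and weight $2\ell+2-s$.

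The connecting map $H\to H_*(I)$ has degree $-1$ and weight $\ell+2$. This gives (1). It also gives (3), because generators of degree $0$ are in position $0$. Finally, $H$ agrees with $\operatorname{Hom}_R(Q,S)$ in negative degrees, and any class can be moved to a negative degree by composing with the invertible elements $\beta_i$. This gives (2). $\square$

### 3.3. The Hochschild class of $\varepsilon$

We write $\delta$ for the total differential of a Hochschild cochain complex. The *arity* of a cochain is its number of arguments. The central cycle $\varepsilon$ is a cocycle of arity $0$ on $E$.

**Proposition 3.3.1.** *There are Hochschild cochains $g_0$, $g_1$ and $\zeta$ on $E$, of arities $0$, $1$ and $2$, such that $g_0$ has weight $\ell$ and*
$$\varepsilon=\delta(g_0+g_1)+\zeta.$$

*Proof.* Let $g_0$ act on each block of $Q$ by the corresponding shift of the endomorphism in Lemma 3.1.3. Its products with the links vanish, since arrows annihilate the socle. Hence $[d,g_0]=\varepsilon$. By construction, $g_0$ commutes with the $\beta_i$ in the graded sense.

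Up to sign, $\varepsilon-\delta g_0$ is the chain map $[g_0,-]\colon E\to E$, which has weight $\ell$. It vanishes on homology classes of positive weight by Lemma 3.2.1(1), and on those of weight $0$ by Lemma 3.2.1(2). As $F$ is a field, it is null-homotopic. It also vanishes on the identities, which span a direct summand of the complex $E$. We may therefore choose a null-homotopy $g_1$ of $\varepsilon-\delta g_0$ which vanishes on the identities. Then $\zeta=\varepsilon-\delta(g_0+g_1)$ has arity $2$. $\square$

## 4. Proofs of the main theorems

### 4.1. The structure of $\mathscr C^\theta$

**Proposition 4.1.1.** *There is an equivalence $\mathscr C^\theta\simeq\operatorname{Perf}(E^\theta)$ sending $S_i\otimes k$ to $Q_i$.*

*Proof.* Write $B=B^\theta$, and let a subscript $B$ denote $-\otimes_DB$. Then $Q_B$ is a semi-free resolution of $S\otimes k$ over $R_B$. For $X,Y\in\{R,Q\}$, the map
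$$\operatorname{Hom}_R(X,Y)_B\longrightarrow\operatorname{Hom}_{R_B}(X_B,Y_B)=\operatorname{Hom}_R(X,Y_B)$$
is a quasi-isomorphism. To see this, replace the $D$-module $B$ by $D\otimes k$, and replace $Y=Q$ by $S$. The map becomes an isomorphism, because $X$ is finite-dimensional in each degree.

The mapping complexes of the Verdier quotient by $\operatorname{Perf}(R_B)$ are given by the formula [Dri]
$$\operatorname{cone}\bigl(Y\otimes^{\mathbf L}_{R_B}\mathbf R\!\operatorname{Hom}(X,R_B)\longrightarrow\mathbf R\!\operatorname{Hom}(X,Y)\bigr).$$
For $X=Y=Q_B$, this is the cone of the inclusion $I_B\to\operatorname{End}_R(Q)_B$. Now take the dg category with objects $R$ and $Q$, divide out the maps with finitely many non-zero entries, and tensor the quotient functor with $B$. The resulting dg functor kills $R_B$, and by the formula it identifies the endomorphism algebra of $Q_B$ in the Verdier quotient with $E_B$. Since $Q_B$ generates, the proposition follows. $\square$

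The same proof with $B=D$ shows that $E$ is the endomorphism algebra of $S$ in the corresponding quotient for $R$.

**Proposition 4.1.2.** *Every object of $\mathscr C^\theta$ is a finite direct sum of shifts of the objects $Q_i$.*

*Proof.* Write $[X,Y]$ for the graded group of morphisms in the homotopy category. Since $\varepsilon$ is a boundary in $E$, the graded algebra $[Q,Q]$ is $\Lambda=H\otimes k$. By Lemma 3.2.1, its part $J$ of positive weight is a nilpotent ideal and $\Lambda/J$ is graded semisimple. Moreover, $\Lambda$ has finite length as a graded module over itself, because it is periodic and finite-dimensional over $k$ in each degree.

Consider the exact sequence
$$0\to\operatorname{soc}P_i\to\operatorname{rad}P_i\to\operatorname{rad}P_i/\operatorname{soc}P_i\to0.$$
We have $\operatorname{soc}P_i=\Sigma^{n-2}S_i$, and $\operatorname{rad}P_i\cong\Sigma^{-1}S_i$ modulo perfect modules. After base change, the sequence gives an exact triangle in $\mathscr C^\theta$,
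$$\Sigma^{-1}Q_i\longrightarrow Y_i\xrightarrow{\ \alpha\ }\Sigma^{n-1}Q_i\xrightarrow{\ \omega\ }Q_i,\tag{4.1.3}$$
where $Y_i$ is a finite sum of shifts of the $Q_j$. The components of $\alpha$ are extensions between simple graded modules, so they have weight $1$. The map $\omega$ has weight $\ell$ by Lemma 3.2.1(3), so it annihilates $J$. The image of $[Q,\alpha]$ is therefore exactly $e_iJ$. Thus, applying $[Q,-]$ to the first three terms of (4.1.3) gives, up to shift, the beginning of a projective resolution of $e_i\Lambda/e_iJ$.

Let $X$ be any object. The left $\Lambda$-module $N=[X,Q]$ has finite length, since $X$ lies in the thick subcategory generated by $Q$. Tensoring our three projective modules with $N$ gives the result of applying $[X,-]$ to the same three terms, which is exact in the middle. Hence $\operatorname{Tor}_1^\Lambda(\Lambda/J,N)=0$. By Nakayama's lemma, $N$ is a finite sum of shifts of the $\Lambda e_i$.

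Generators of these summands define a map from $X$ to a finite sum of shifts of the $Q_i$. This map induces an isomorphism on $[-,Q]$, so it is an equivalence. $\square$

### 4.2. The equivalence of homotopy $n$-categories

**Lemma 4.2.1.** *Let $\mathcal A$ and $\mathcal A'$ be $A_\infty$-categories with the same objects, graded morphism spaces, identities and operations $m_1,\dots,m_{n+1}$. Then their underlying $\infty$-categories have equivalent homotopy $n$-categories. The equivalence commutes with any common strict automorphism of $\mathcal A$ and $\mathcal A'$.*

*Proof.* The morphisms of positive degree and the cycles of degree $0$ form an $A_\infty$-subcategory $\tau_{\geq0}\mathcal A$, with the same underlying $\infty$-category as $\mathcal A$. Since $m_p$ has degree $p-2$, the morphisms of degree at least $n$ and the boundaries of degree $n-1$ form an $A_\infty$-ideal in it. The projection to the quotient is the $(n-1)$-truncation on mapping spaces, so the quotient presents the homotopy $n$-category. The operations $m_p$ with $p\geq n+2$ vanish on the quotient for degree reasons. The quotients for $\mathcal A$ and $\mathcal A'$ are therefore equal. $\square$

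**Lemma 4.2.2.** *$E^\eta$ is $A_\infty$-isomorphic to an $A_\infty$-structure on $E\otimes k$ whose operations $m_1,\dots,m_{n+1}$ are those of $E^0$.*

*Proof.* We view Hochschild cochains as coderivations of the bar construction. A cochain of arity $p$ lowers tensor length by $p-1$. Let $b$ be the codifferential of $E^0$, so that $\delta=[b,-]$. The codifferential of $E^\eta$ is $b+\gamma$, where $\gamma=\varepsilon\tilde\eta$.

Extend the cochains of Proposition 3.3.1 $k$-multilinearly to $E^0$, and take the cup product with the cocycle $\tilde\eta$. We obtain
$$\gamma=\delta g+\zeta\smile\tilde\eta,\qquad g=(g_0+g_1)\smile\tilde\eta.$$
Here $g$ has components of arities $n$ and $n+1$, and $\zeta\smile\tilde\eta$ has arity $n+2$.

Let $\Phi$ be the coalgebra automorphism with Taylor coefficients $\mathrm{id}+g$, and put $b'=\Phi(b+\gamma)\Phi^{-1}$. Modulo operators which lower tensor length by at least $2n-2$, we have $\Phi^{\pm1}\equiv1\pm g$, and so
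$$b'\equiv b+\gamma-\delta g=b+\zeta\smile\tilde\eta.$$
All components of $b'-b$ thus have arity at least $\min(n+2,2n-1)$. This proves the lemma for $n\geq3$.

For $n=2$ we must still remove the component $w$ of $b'-b$ of arity $3$. Each of its terms contains either one factor $g_0\smile\tilde\eta$ and one factor $\gamma$, or two factors $g_0\smile\tilde\eta$ and one differential. Giving $k$ weight $0$, we see that $w$ has weight $3\ell+2$.

The $A_\infty$-relation of arity $3$ says that $w$ is a chain map. It induces zero on homology by Lemma 3.2.1(1), so it has a normalized null-homotopy $w'$. Conjugation by the automorphism with Taylor coefficients $\mathrm{id}\pm w'$ removes $w$ and leaves $m_1$ and $m_2$ unchanged. $\square$

*Proof of Theorem 1.3.1.* Let $E'$ be the $A_\infty$-category provided by Lemma 4.2.2. Consider the $A_\infty$-categories of formal finite direct sums of shifts of objects of $E^0$ and of $E'$. By Propositions 4.1.1 and 4.1.2, they present $\mathscr C^0$ and $\mathscr C^\eta$. Their operations $m_p$ are computed entrywise from the operations $m_p$ of $E^0$ and $E'$, so they agree for $p\le n+1$. Suspension is the same strict automorphism of both, namely the formal shift. Now apply Lemma 4.2.1. $\square$

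### 4.3. The groups $K_n$

We use the following two results.

* A field of characteristic $p$ has no $p$-torsion in its $K$-groups [GL].
* Let $A'\to A$ be a map of connective dg rings whose fibre has no homology below some degree $q\geq1$, and has homology $N$ in degree $q$. Then $\pi_{q+1}$ of the fibre of $K(A')\to K(A)$ is $N/[H_0A,N]$. The class of $y\in N$ is the image of the element $1+y$ of $\pi_q$ of the fibre of $GL_1(A')\to GL_1(A)$ [Wal, Proposition 1.2].

Let $\rho\colon K(R^\theta)\to K(k)^{r+1}$ be induced by $R^\theta\to S\otimes k=k^{r+1}$. Let $\Gamma$ be the Cartan matrix of $R$, where composition factors of odd degree count negatively:
$$\Gamma(\xi_0,\xi_1)=(2\xi_0+\xi_1,\ \xi_0+2\xi_1)\qquad(n\text{ even}),$$
$$\Gamma(\xi_0,\xi_1,\xi_2,\xi_3)=(-\xi_1-\xi_2-\xi_3,\ \xi_0,\ \xi_0,\ \xi_0)\qquad(n\text{ odd}).$$

**Lemma 4.3.1.** *$K_n(\mathscr C^\theta)$ is $\pi_n$ of the cofibre of $\Gamma\rho\colon K(R^\theta)\to K(k)^{r+1}$.*

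*Proof.* The algebra $R^\theta$ is connective, and $H_0R^\theta$ is artinian with semisimple quotient $k^{r+1}$. The standard $t$-structure restricts to a bounded one on $\mathscr D^\theta$, whose heart consists of the $H_0R^\theta$-modules of finite length. By the theorem of the heart [Bar] and dévissage [Qui], restriction of scalars gives $K(k)^{r+1}\simeq K(\mathscr D^\theta)$.

Filter the bimodule $R\otimes_DB^\theta$ by the powers of the radical of $R$. The subquotients are sums of shifts of $k$, on which the algebra acts through one factor of $k^{r+1}$ on each side. By additivity, the inclusion $\operatorname{Perf}(R^\theta)\subset\mathscr D^\theta$ induces $\Gamma\rho$. The lemma now follows from the localization and cofinality theorems [BGT]. $\square$

Let $G^\theta$ be $\pi_{n-1}$ of the fibre of $\rho$. We have an exact sequence
$$K_n(R^\theta)\xrightarrow{\ \rho\ }K_n(k)^{r+1}\xrightarrow{\ \Delta\ }G^\theta\longrightarrow K_{n-1}(R^\theta)\xrightarrow{\ \rho\ }K_{n-1}(k)^{r+1}.\tag{4.3.2}$$
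Define $\psi\colon K_n(k)^{r+1}\to k$ by $\psi(\xi)=\sum_ic_i\langle\eta,\xi_i\rangle$.

**Lemma 4.3.3.**

1. *$\psi$ vanishes on $\rho(K_n(R^\eta))$.*
2. *For $n\geq3$ there are isomorphisms $G^\theta\cong k$. For $\theta=\eta$, the isomorphism identifies $\Delta$ with $\pm\psi$.*
3. *$G^0$ is annihilated by $3$ for all $n\geq2$.*

*Proof.* Let $M\subset R\otimes k$ be the square-zero ideal spanned over $k$ by the $a_j^*$ and $z_i$, and put $A=(R\otimes k)/M$. The projection $R^\theta\to A$ is a strict morphism. The algebra $A$ is triangular with diagonal $k^{r+1}$, so $K(A)\simeq K(k)^{r+1}$. We may thus regard $\rho$ as induced by $R^\theta\to A$.

Let $\nu\colon R\otimes k\to M$ be the projection along the span of the $e_i$ and $a_j$. It is a derivation of $R^0$. Extend $\operatorname{tr}$ $k$-linearly, and define a $k$-valued functional on Hochschild chains by
$$\varphi(y_0\otimes y_1)=\operatorname{tr}\bigl(y_0\,\nu(y_1)\bigr),$$
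and by zero on tensors of other lengths. As $\nu$ is a derivation and $\operatorname{tr}$ is a trace, $\varphi$ vanishes on the Hochschild boundaries of $R^0$.

The Hochschild boundary of $R^\eta$ has extra terms, in which $\varepsilon\tilde\eta$ is applied to $n$ cyclically consecutive entries. Those where the output occupies the zeroth slot are killed by $\varphi$, because $zM=0$. Hence the composite of $\varphi$ with this boundary is non-zero only on tensors of length $n+1$, where it is
$$y_0\otimes\dots\otimes y_n\longmapsto\pm\operatorname{tr}\bigl(y_0\,z\,\tilde\eta(y_1,\dots,y_n)\bigr)=\pm\sum_ic_i\,y_{0,i}\,\eta(y_{1,i},\dots,y_{n,i}).\tag{4.3.4}$$
Here $y_{j,i}\in k$ is the coefficient of $e_i$ in $y_j$. The functional (4.3.4) therefore vanishes on the Hochschild cycles of $R^\eta$. By naturality of the Dennis trace, this proves (1).

The functional (4.3.4) factors through the Hochschild complex of $A$. So, for both values of $\theta$, $\varphi$ vanishes on the boundaries of the relative Hochschild complex of $R^\theta\to A$. Composing with the relative Dennis trace gives $\bar\varphi\colon G^\theta\to k$. For $\theta=\eta$, formula (4.3.4) says that $\bar\varphi\Delta=\pm\psi$.

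Suppose $n\geq3$. Then $G^\theta=M/[A,M]$ by Waldhausen's theorem. The $k$-multiples of the $a_j^*$ and of $z_0-z_j=[a_j,a_j^*]$ are commutators, so $\operatorname{tr}$ identifies this group with $k$. The Dennis trace sends the class of $y\in M$ to $\pm1\otimes y$. Indeed, by naturality we may compute in the split square-zero subalgebra $F\oplus Fy$, where this is the formula $u\mapsto u^{-1}\otimes u$ for $u=1+y$. Since $\varphi(1\otimes y)=\operatorname{tr}(y)$, the map $\bar\varphi$ is an isomorphism. This proves (2), and also (3) for $n\geq3$.

For $n=2$, the group $G^0$ is the relative $K_1$ of the split square-zero ideal $M$. It is a quotient of $1+M$, which has exponent $3$. $\square$

*Proof of Theorem 1.3.2.* For $\theta=0$, the inclusion $k^{r+1}\subset R^0$ splits $\rho$. Lemma 4.3.1 then gives
$$K_n(\mathscr C^0)\cong G^0\oplus\pi_n\operatorname{cofib}\bigl(\Gamma\colon K(k)^{r+1}\to K(k)^{r+1}\bigr).\tag{4.3.5}$$
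For $\theta=\eta$ it gives an exact sequence
$$0\longrightarrow K_n(k)^{r+1}\big/\,\Gamma\rho(K_n(R^\eta))\longrightarrow K_n(\mathscr C^\eta)\longrightarrow K_{n-1}(R^\eta).\tag{4.3.6}$$

Suppose that $n$ is even. The elementary divisors of $\Gamma$ are $1$ and $3$, so the second summand of (4.3.5) is $K_n(k;\mathbb Z/3)$. Together with Lemma 4.3.3(3), this shows that $3K_n(\mathscr C^0)=0$.

Choose $\xi\in K_n(k)$ with $\langle\eta,\xi\rangle=1$. We have $3(\xi,0)=\Gamma(2\xi,-\xi)$, and $\Gamma$ is injective on $K_n(k)^2$ because this group has no $3$-torsion. Since $\psi(2\xi,-\xi)=1$, Lemma 4.3.3(1) shows that $(2\xi,-\xi)$ is not in $\rho(K_n(R^\eta))$. By (4.3.6), the image of $3(\xi,0)$ in $K_n(\mathscr C^\eta)$ is non-zero. This proves (1).

Suppose now that $n$ is odd, so $n\geq3$. By (4.3.5) and Lemma 4.3.3(2), $K_n(\mathscr C^0)$ contains the additive group of $k$, and hence elements of order $3$.

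For $\xi\in K_n(k)$, the vector $(0,\xi,0,-\xi)$ lies in $\ker\Gamma$, and $\psi$ sends it to $\langle\eta,\xi\rangle$. As (1.2.1) is surjective, Lemma 4.3.3(2) shows that $\Delta$ maps $\ker\Gamma$ onto $G^\eta$. By (4.3.2), this has two consequences. First, $K_{n-1}(R^\eta)$ embeds in $K_{n-1}(k)^4$. Second,
$$K_n(k)^4=\rho(K_n(R^\eta))+\ker\Gamma,$$
so the left-hand group in (4.3.6) is the cokernel of $\Gamma$, which is $K_n(k)^2$. Thus $K_n(\mathscr C^\eta)$ is an extension of a subgroup of $K_{n-1}(k)^4$ by $K_n(k)^2$. Neither group has $3$-torsion, which proves (2). $\square$
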